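\documentclass[a4paper,twoside]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}
\newtheorem{definition}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\eps{\varepsilon}
\def\cvl{\xrightarrow{\mathcal{L}}}

\title{Necessary and sufficient conditions for the\\ convergence of values in optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Let $X$ be a c\`adl\`ag process with its natural filtration and with no jump at the horizon. We characterize the sequences of filtered c\`adl\`ag processes whose values in optimal stopping converge to those of $X$ for all bounded continuous rewards of the stopped path. The conditional laws must converge at fixed times and satisfy one inequality just before the jumps. Neither quasi-left continuity nor Aldous' tightness criterion is assumed. When $X$ is quasi-left continuous, the rewards $\gamma(t,X_t)$ alone force convergence in law, Aldous' criterion and convergence of the conditional laws. This extends a theorem of Coquet and Toldo and gives its exact converse.

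\section{Introduction}

Fix a horizon $T>0$, and let $\D$ be the space of c\`adl\`ag paths from $[0,T]$ to $\R^d$ with the Skorokhod topology. For $x\in\D$, write $x^t=x_{\cdot\wedge t}$ for the stopped path. A \emph{reward} is a bounded continuous function $\gamma$ on $[0,T]\times\D$. If $X$ is a c\`adl\`ag process and $\F$ is the usual augmentation of its natural filtration, the value of $\gamma$ is
$$\Gamma(\gamma)=\sup_\tau\E[\gamma(\tau,X^\tau)],$$
where $\tau$ runs over the $\F$-stopping times bounded by $T$. When $\gamma(t,w)$ depends only on $(t,w_T)$, we speak of a \emph{state reward} and write $\gamma(\tau,X_\tau)$. Given c\`adl\`ag processes $X^n$ adapted to filtrations $\F^n$, define $\Gamma_n(\gamma)$ likewise. We want to know exactly when $\Gamma_n(\gamma)\to\Gamma(\gamma)$ for all $\gamma$.

\citet{Al81} obtained convergence of values from extended convergence, for a quasi-left continuous limit. \citet{LP} worked with a weaker form of extended convergence together with Aldous' tightness criterion, and \citet{MP} studied the convergence of Snell envelopes. The main theorem of \citet{CT} gives convergence for state rewards under three hypotheses: $X^n\to X$ in probability; Aldous' criterion holds; and either $\F^n\subset\F$ for all $n$, or $\F^n$ converges weakly to $\F$ in the sense of \citet{CMS}. Aldous' criterion makes the limit quasi-left continuous, so predictable jumps are again excluded.

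Necessary and sufficient conditions are known in two cases. Convergence of the values of all path-dependent rewards is equivalent to adapted weak convergence in discrete time (\citealp{BBBE}; see also \citealp{Pa}), and in continuous time when $X$ has continuous paths \citep[Theorem 1.1]{BBPSZ}. Example D.1 of the last paper shows that this equivalence fails when $X$ jumps.

Section \ref{values} settles the case of jumps, whether predictable or not (Theorem \ref{main}). The missing condition says that, just before a jump, an observer of $\F^n$ may have gathered evidence that no jump will occur, but no other advance information. For a quasi-left continuous limit, this condition reduces to Aldous' criterion, and the converse needs only the state rewards of Coquet and Toldo (Theorem \ref{qlc}). The latter point goes beyond \citet{BBPSZ} even for continuous $X$. State rewards also suffice for strong Markov limits, given convergence in law (Theorem \ref{state}), but not for all limits (Example \ref{ex3}).

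The proofs bound values by dominating martingales, as in \citet{DK} and \citet{Ro}, and use the prediction process of \citet{Kn} and \citet{Al81}. A limit of stopping rules may stop just before a jump, like the quasi-stopping times of \citet{Bi}. State rewards carry so much information because they measure the probability that the graph of the process hits a closed set, and such probabilities determine the law of a random closed set \citep{Ma}.

Section \ref{times} describes the limits of optimal stopping times. In Section \ref{appl} we remove quasi-left continuity from Aldous' theorem, treat processes with independent increments, and give examples.

Throughout, \emph{$\F$ is the augmented natural filtration of $X$, and $\Delta X_T=0$ a.s.} (see Remark \ref{horizon}). The $X^n$ may live on different probability spaces, and the $\F^n$ are arbitrary filtrations satisfying the usual conditions. Augmenting a filtration changes neither the values nor Aldous' criterion: replace $\tau$ by $(\tau+\eps)\wedge T$ and use right-continuity. We use freely the general theory of processes \citep{DM,JS}. The path $x^{t-}$ equals $x$ on $[0,t)$ and $x_{t-}$ on $[t,T]$. Left limits at $0$ are the values at $0$. We write $\mu(f)=\int f\,d\mu$.

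\section{Convergence of values}\label{values}

\subsection{Statement of the results}

The prediction process $Z^n$ is the c\`adl\`ag process, with values in the space of probability measures on $\D$, such that $Z^n_t$ is the conditional law of $X^n$ given $\F^n_t$ \citep{Al81,BPSZ}. Let $Z$ be the prediction process of $(X,\F)$. Our first condition is a fixed-time form of adapted weak convergence; compare Hellwig's topology in \citet{BBPSZ}.
\begin{itemize}
\item[(F)] $Z^n_t\cvl Z_t$ for all $t$ in a dense subset of $[0,T]$.
\end{itemize}
Since $\E[f(X^n)\phi(Z^n_t)]=\E[Z^n_t(f)\phi(Z^n_t)]$, condition (F) implies $(X^n,Z^n_t)\cvl(X,Z_t)$ for the same $t$. In particular $X^n\cvl X$.

Call $u>0$ \emph{regular} if a.s.\ no jump of $X$ has norm $u$. All but countably many $u$ are regular. A \emph{jump time} is a map $S=S_{k,u}$ on $\D$, with $k\ge1$ and $u$ regular, where $S_{k,u}(x)$ is the time of the $k$-th jump of $x$ of norm larger than $u$, or $\infty$ if there is none. Put $J_t=\{y\in\D:\Delta y_t\ne0\}$.

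\begin{definition}
A probability measure $\zeta$ on $\D$ is admissible at time $t$, for a given outcome of $X$, if
\begin{equation}\label{adm}
\zeta=\ell Z_{t-}+\eta\qquad\text{for some }\ell\in[0,1]\text{ and some measure }\eta\ge0\text{ with }\eta(J_t)=0.
\end{equation}
\end{definition}

This is equivalent to the inequality between measures
\begin{equation}\label{adm2}
Z_{t-}(J_t)\,\zeta\ \ge\ \zeta(J_t)\,Z_{t-}.
\end{equation}
To pass from (\ref{adm2}) to (\ref{adm}), take $\ell=\zeta(J_t)/Z_{t-}(J_t)$, or $\ell=0$ if the denominator vanishes. Our second condition is the following.
\begin{itemize}
\item[(J)] For every jump time $S$ and every subsequential limit in law $(X,\zeta)$ of $\big(X^n,Z^n_{(S(X^n)\wedge T)-}\big)$, the measure $\zeta$ is admissible at time $S(X)$, a.s.\ on $\{S(X)\le T\}$.
\end{itemize}

\begin{theo}\label{main}
We have $\Gamma_n(\gamma)\to\Gamma(\gamma)$ for every reward $\gamma$ if and only if {\rm(F)} and {\rm(J)} hold.
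\end{theo}

Recall the criterion of \citet{Al78}, in which $\sigma,\nu$ are $\F^n$-stopping times bounded by $T$.
\begin{itemize}
\item[(A)] For all $\eps>0$, $\displaystyle\lim_{\delta\downarrow0}\limsup_n\sup_{\sigma\le\nu\le\sigma+\delta}\P[|X^n_\nu-X^n_\sigma|>\eps]=0$.
\end{itemize}

\begin{theo}\label{qlc}
If $X$ is quasi-left continuous, the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma_n(\gamma)\to\Gamma(\gamma)$ for every state reward;
\item[(ii)] $\Gamma_n(\gamma)\to\Gamma(\gamma)$ for every reward;
\item[(iii)] {\rm(F)} and {\rm(A)} hold.
\end{itemize}
\end{theo}

No convergence of the $X^n$ is presupposed in these two theorems, and $X$ need not be Markov. For state rewards and predictable jumps we have the following converse.

\begin{theo}\label{state}
Suppose that $X^n\cvl X$ and that $\Gamma_n(\gamma)\to\Gamma(\gamma)$ for every state reward. Then {\rm(F)} holds. Condition {\rm(J)} holds as well if there is a Borel kernel $z$ such that
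\begin{equation}\label{markov}
Z_t=z(t,X^t)\quad\text{for all }t,\text{ a.s.}
\end{equation}
\end{theo}

By the optional section theorem, (\ref{markov}) is true for every strong Markov process with Borel transition kernels, homogeneous or not. Example \ref{ex3} shows that it cannot be dropped.

\begin{rem}
Theorem \ref{qlc} contains the theorem of \citet{CT}, because each of their hypotheses on filtrations implies (F). Indeed, let $X^n\to X$ in probability, let $f\in C_b(\D)$, and let $t>0$ not be a fixed discontinuity of $(X,Z)$. Then $Z^n_t(f)-\E[f(X)|\F^n_t]\to0$ in $L^1$. Weak convergence of filtrations gives $\E[f(X)|\F^n_t]\to Z_t(f)$ directly. If $\F^n\subset\F$, then $\E[f(X)|\F^n_t]=\E[Z_t(f)|\F^n_t]$. The same limit follows, since $Z_t(f)$ is $L^1$-close to some $g(X^t)$ with $g\in C_b(\D)$, hence to the $\F^n_t$-measurable variable $g((X^n)^t)$.
\end{rem}

\begin{rem}\label{horizon}
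If $X$ can jump at $T$, keep all processes and filtrations constant on $[T,T+1]$ and apply the theorems with horizon $T+1$. A state reward extended by $\gamma(t\wedge T,x)$ keeps its values. For state rewards, Corollaries \ref{ext} and \ref{pii} below therefore need no assumption at $T$.
\end{rem}

After the preliminaries of subsection \ref{prelim}, the proof has three steps:\\
-- Step 1: the lower bound for $\liminf\Gamma_n$, in subsection \ref{lower};\\
-- Step 2: the upper bound for $\limsup\Gamma_n$, in subsection \ref{upper};\\
-- Step 3: the converses, in subsections \ref{conv1} and \ref{conv2}.

\subsection{Prediction processes and limit points}\label{prelim}

We take $X$ to be the canonical process on $\D$, and choose versions of $Z$ and of all martingales which are Borel functions of $(t,x)$. Unless it carries an index $n$, a martingale is a square-integrable c\`adl\`ag $\F$-martingale. In an expression such as $\zeta(M_R)=\int M_R(y)\,\zeta(dy)$, the time $R$ is held fixed, even when it is random.

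By a monotone class argument, $Z_t(F(t,\cdot))$ and $Z_{t-}(F(t,\cdot))$ are the optional and predictable projections of a Borel process $F$. Hence, outside a null set and for all $t$, the measure $Z_t$ is carried by $\{y:y^t=X^t\}$, the measure $Z_{t-}$ is carried by $\{y:y^{t-}=X^{t-}\}$, and
\begin{equation}\label{proj}
Z_{t-}(M_t)=M_{t-}\quad\text{for a given martingale }M.
\end{equation}
For rationals $s<r$, $Z_s$ is a.s.\ a function of $X^r$. So for $x,y$ outside a null set,
\begin{equation}\label{past}
t>0\text{ and }x^{t-}=y^{t-}\quad\Longrightarrow\quad Z_{t-}(x)=Z_{t-}(y).
\end{equation}

Let $G$ be the set of $t\in(0,T]$ at which $(X,Z)$ is a.s.\ continuous. It contains $T$ and has countable complement. A \emph{$t$-cylinder function} is a continuous $[0,1]$-valued function of finitely many $x_s$ with $s\in G\cap[0,t]$; it is a constant if $t=0$. For $t\in G$ we have $\F_t=\F_{t-}$, so these functions are $L^1$-dense among the $[0,1]$-valued $\F_t$-measurable variables.

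We also recall the Snell envelope $U$ of a bounded c\`adl\`ag adapted process $Y$ on $[a,b]$ \citep{EK}. It is a bounded c\`adl\`ag supermartingale, and $\E[hU_a]=\sup_{a\le\tau\le b}\E[hY_\tau]$ for bounded $\F_a$-measurable $h\ge0$. Its Doob--Meyer martingale $M$, normalized by $M_a=U_a$, is square-integrable and satisfies $M\ge U\ge Y$.

Two facts about $\D$ follow from the description of convergence by time changes.
\begin{itemize}
\item[(D1)] If $x_n\to x$ and $t_n\to t$, every subsequence of $(x_n^{t_n})$ or of $(x_n^{t_n-})$ has a further subsequence converging to $x^t$ or to $x^{t-}$.
\item[(D2)] Let $S=S_{k,u}$ and $x_n\to x$, where $x$ has no jump of norm $u$. If $S(x)=\infty$, then $S(x_n)=\infty$ eventually. Otherwise $S(x_n)\to S(x)$ and $x_n^{S(x_n)-}\to x^{S(x)-}$.
\end{itemize}

Suppose that $X^n\cvl X$, and let $R^n$ be arbitrary random variables in $[0,T]$. The sequences
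$$\big(X^n,R^n,(X^n)^{R^n},Z^n_{R^n}\big)\qquad\text{and}\qquad\big(X^n,R^n,(X^n)^{R^n-},Z^n_{R^n-}\big)$$
are tight. For the third coordinate this follows from (D1). For the fourth, choose compact sets $K_j$ with $\P[X^n\notin K_j]\le\eps4^{-j}$ for all $n$. By Doob's inequality, with probability at least $1-\eps$ we have $Z^n_t(K_j^c)\le2^{-j}$ for all $t$ and all $j\ge1$.

We call any subsequential limit in law $(X,R,W,\zeta)$ of either sequence a \emph{limit point}. It is a \emph{stopping limit point} if it comes from the first sequence and the $R^n$ are stopping times.

\begin{lemma}\label{lp}
Let $X^n\cvl X$, and let $(X,R,W,\zeta)$ be a limit point.
\begin{itemize}
\item[(a)] A.s., $W\in\{X^R,X^{R-}\}$, and $W\in\{y^R,y^{R-}\}$ for $\zeta$-a.e.\ $y$.
\item[(b)] For Borel $\xi\ge0$ and $\lambda>0$, $\P[\zeta(\xi)\ge\lambda]\le\E[\xi(X)]/\lambda$. Thus $\zeta$ a.s.\ does not charge a given null set of the law of $X$, and $\xi_j\to\xi$ in $L^1$ implies $\zeta(\xi_j)\to\zeta(\xi)$ in probability.
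\item[(c)] For a stopping limit point, $\zeta$ is the conditional law of $X$ given $(R,W,\zeta)$.
\item[(d)] Under {\rm(F)}, $\zeta(M_T)=\zeta(M_R)$ a.s.\ for every martingale $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $\{(t,w,y):w\in\{y^t,y^{t-}\}\}$ is closed by (D1), so both properties pass to the limit.

(b) For bounded continuous $\xi$, use Doob's inequality for $Z^n(\xi)$ and the portmanteau theorem. Increasing limits give the result for lower semicontinuous $\xi$. An integrable $\xi\ge0$ has lower semicontinuous majorants whose expectations are arbitrarily close to its own.

(c) Pass to the limit in $\E[(f(X^n)-Z^n_{R^n}(f))\,\phi(R^n,(X^n)^{R^n},Z^n_{R^n})]=0$, with $f$ and $\phi$ bounded and continuous.

(d) Let $b$ be a time at which the convergence in (F) holds, and let $f,g\in C_b(\D)$. For $t\le b$ we have $Z^n_t(g-f)=\E[g(X^n)-Z^n_b(f)|\F^n_t]$. Doob's inequality gives, in the limit,
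$$\P[R<b,\ |\zeta(g-f)|>\lambda]\le\E|g(X)-Z_b(f)|/\lambda.$$
Let $g\to Z_b(f)$ in $L^1$. By (b), $\zeta(M_T)=\zeta(M_b)$ a.s.\ on $\{R<b\}$, first when $M_T=f$ and then for every martingale. Now let $b\downarrow R$ in a countable dense set. Dominated convergence applies because $\zeta(\sup_t|M_t|)<\infty$ a.s. On $\{R=T\}$ there is nothing to prove.
\end{proof}

\subsection{Proof of the inequality $\Gamma\le\liminf\Gamma_n$}\label{lower}

This inequality is known \citep{Al81,LP,CT}. We prove it in the form needed later.

\begin{lemma}\label{lsc}
Let $a<b$, with $a\in G\cup\{0\}$ and $b\in G$. Let $Y$ and $Y^n$ be adapted, uniformly bounded and right-continuous on $[a,b]$. Suppose that $(X^n_{s_1},\dots,X^n_{s_k},Y^n_t)\cvl(X_{s_1},\dots,X_{s_k},Y_t)$ whenever $s_i\in G$ and $t\in G\cap[a,b]$. Then
$$\sup_{a\le\tau\le b}\E[Y_\tau]\le\liminf_n\sup_{a\le\tau\le b}\E[Y^n_\tau].$$
In particular, $X^n\cvl X$ implies $\Gamma(\gamma)\le\liminf\Gamma_n(\gamma)$ for every reward.
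\end{lemma}

\begin{proof}
By right-continuity we may assume that $\tau$ takes values $t_1<\dots<t_m=b$ in $G$. For $j<m$, approximate $1_{\{\tau=t_j\}}$ by a $t_j$-cylinder function $h_j$. Put $h_m=1$ and $p_j=h_j\prod_{i<j}(1-h_i)$. Then $\sum_j\E[p_j(X^n)Y^n_{t_j}]$ is the average, over $v\in[0,1]^m$, of the gains of the $\F^n$-stopping times $\min\{t_j:h_j(X^n)\ge v_j\}$. It converges to $\sum_j\E[p_j(X)Y_{t_j}]$, which is as close to $\E[Y_\tau]$ as we wish.
\end{proof}

\subsection{Proof of the inequality $\limsup\Gamma_n\le\Gamma$}\label{upper}

Condition (J) concerns only the last instant before a jump, whereas a stopping time acts strictly earlier. We first extend the condition to all earlier times.

\begin{prop}\label{equiv}
Under {\rm(F)}, condition {\rm(J)} is equivalent to each of the following.
\begin{itemize}
\item[\rm(P)] If $S$ is a jump time and $M$ is a martingale with $M_t\ge0$ for all $t<S$, then every limit point satisfies $\zeta(M_T)\ge0$ a.s.\ on $\{S(W)=\infty\}$.
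\item[\rm(J$^*$)] For every limit point, $\zeta$ is admissible at time $R$, a.s.\ on $\{W\ne X^R\}$.
\end{itemize}
\end{prop}

\begin{proof}
We first record a consequence of Lemma \ref{lp}(a),(d) and of (\ref{proj}). Almost surely on the event where $\zeta$ is admissible at time $R$,
\begin{equation}\label{split}
\zeta(M_T)=\ell M_{R-}+\eta(M_R),\qquad\text{and}\qquad y^R=W\text{ for $\eta$-a.e.\ }y.
\end{equation}

(J$^*$)$\Rightarrow$(J). Take left limits at $R^n=S(X^n)\wedge T$. By (D2), on $\{S(X)\le T\}$ we have $R=S(X)$ and $W=X^{R-}\ne X^R$.

(J)$\Rightarrow$(P). Let $S$ and $M$ be as in (P), and let $f\in C_b(\D)$ and $\lambda>0$. Put $\eps=\|f(X)-M_T\|_2$, $N^n=Z^n(f)$ and $S^n=S(X^n)$. Let $L^n=N^n_{S^n-}$ if $S^n\le T$, and $L^n=N^n_T$ otherwise.

Along a subsequence giving a limit point as in the previous paragraph, $L^n\cvl L(f)$, where $L(\xi)=\zeta(\xi)$ if $S(X)\le T$ and $L(\xi)=\xi(X)$ otherwise. We claim that $L(M_T)\ge0$. This is clear if $S(X)=\infty$. Otherwise (\ref{split}) applies, with $R=S(X)$ and $M_{R-}\ge0$. For $\eta$-a.e.\ $y$ we have $y^R=X^{R-}$, hence $S(y)>R$, hence $M_R(y)\ge0$ by Lemma \ref{lp}(b). This proves the claim. By the same lemma, $p_n=\P[L^n\le-\lambda]$ satisfies $\limsup p_n\le2\eps/\lambda$.

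Now put
$$\sigma=\inf\{t:N^n_t<-2\lambda\},\qquad\rho=T\wedge\inf\{t>\sigma:N^n_t>-\lambda\},\qquad B^n=\{\sigma<S^n\}.$$
On $B^n\cap\{L^n>-\lambda\}$, the martingale returns above $-\lambda$ after $\sigma$, so $N^n_\rho-N^n_\sigma\ge\lambda$. Since $B^n\in\F^n_\sigma$, optional sampling and the Cauchy--Schwarz inequality give
$$0=\E[(N^n_\rho-N^n_\sigma)1_{B^n}]\ge\lambda(\P[B^n]-p_n)-\|f(X^n)\|_2\sqrt{p_n}.$$
For an arbitrary limit point, (D2) and the portmanteau theorem now yield
$$\P[S(W)=\infty,\ \zeta(f)<-2\lambda]\le\limsup\P[B^n]\le\frac{2\eps}\lambda+\frac{\|M_T\|_2+\eps}{\lambda}\sqrt{\frac{2\eps}\lambda}.$$
Let $f\to M_T$ in $L^2$, and then $\lambda\to0$.

(P)$\Rightarrow$(J$^*$). Let $S=S_{k,u}$ and let $C$ be the compensator of $1_{\{S\le t\}}$. Then $C_T\in L^2$ and $\Delta C_t=Z_{t-}(S=t)$. Take a Borel function $g:\D\to[0,1]$, put $N=Z(g)$, and for $a<b$ in $[0,T]$ define
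$$M_t=N_t\,(C_{t\wedge b}-C_{t\wedge a})-N_{S-}1_{\{a<S\le t\wedge b\}}.$$
As $C$ is predictable, integration by parts gives
$$dM_t=(C_{t\wedge b}-C_{t\wedge a})\,dN_t+1_{(a,b]}(t)\,N_{t-}\,d(C_t-1_{\{S\le t\}}).$$
Moreover $|M|\le C_T+1$. So $M$ is a martingale, and it is nonnegative before $S$.

On $\{W\ne X^R,\ S(X)=R\}$ we have $S(W)=\infty$ and $0<R<T$. By (P), $\zeta(M_T)\ge0$ a.s.\ on this event, for all rational $a<b$. Letting $a\uparrow R$ and $b\downarrow R$ with $a<R<b$, we obtain
$$\int g(y)\,\Delta C_R(y)\,\zeta(dy)\ge\int N_{R-}(y)1_{\{S(y)=R\}}\,\zeta(dy).$$
Both $\zeta$ and $Z_{R-}$ are carried by $\{y:y^{R-}=X^{R-}\}$. On this set, $S(y)=R$ if and only if $|\Delta y_R|>u$. By (\ref{past}) and Lemma \ref{lp}(b), the inequality becomes
$$Z_{R-}(|\Delta y_R|>u)\,\zeta(g)\ge\zeta(|\Delta y_R|>u)\,Z_{R-}(g).$$
Taking the union over $k$, we see that it holds a.s.\ on $\{W\ne X^R,\ |\Delta X_R|>u\}$. Let $u\downarrow0$ along regular values, and let $g$ range over the indicators of a countable generating algebra. We obtain (\ref{adm2}).
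\end{proof}

\begin{prop}\label{usc}
Suppose that {\rm(F)} holds, together with {\rm(J)} or {\rm(A)}. Then $\limsup\Gamma_n(\gamma)\le\Gamma(\gamma)$ for every reward $\gamma$.
\end{prop}

\begin{proof}
By tightness, it is enough to show that $\E[\gamma(R,W)]\le\Gamma(\gamma)$ for every stopping limit point. Put $B=\{W\ne X^R\}$.

Under (J), $\zeta$ is admissible at time $R$ a.s.\ on $B$, by Proposition \ref{equiv}. Under (A) this is also true, because $\P[B]=0$. Indeed, for a.e.\ $\delta>0$, the process $X$ is a.s.\ continuous at $(R+\delta)\wedge T$, so that
$$X^n_{(R^n+\delta)\wedge T}-X^n_{R^n}\cvl X_{(R+\delta)\wedge T}-W_T$$
along the subsequence. Letting $\delta\downarrow0$ and using (A), we get $W_T=X_R$, hence $W=X^R$.

Let $Y_t=\gamma(t,X^t)$, and let $M$ be the martingale of its Snell envelope. Thus $M\ge Y$ and $\E[M_T]=\Gamma(\gamma)$. We claim that
\begin{equation}\label{key}
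\gamma(R,W)\le\zeta(M_T)\quad\text{a.s.}
\end{equation}
On $B$ we have $M_{R-}\ge Y_{R-}=\gamma(R,W)$, and $M_R(y)\ge\gamma(R,y^R)=\gamma(R,W)$ for $\eta$-a.e.\ $y$. So (\ref{key}) holds on $B$ by (\ref{split}). The event in (\ref{key}) belongs to $\HH=\sigma(R,W,\zeta)$. Since it contains $B$ a.s., it contains $\{\P[B|\HH]>0\}$ a.s.

On $\{\P[B|\HH]=0\}$, Lemma \ref{lp}(c) gives $y^R=W$ for $\zeta$-a.e.\ $y$, and so $\zeta(M_T)=\zeta(M_R)\ge\gamma(R,W)$. This proves (\ref{key}). Finally $\E[\zeta(M_T)]=\E[M_T]=\Gamma(\gamma)$.
\end{proof}

Lemma \ref{lsc} and Proposition \ref{usc} prove sufficiency in Theorem \ref{main}, and (iii)$\Rightarrow$(ii) in Theorem \ref{qlc}.

\subsection{Proof of the converse for general rewards}\label{conv1}

\begin{lemma}\label{dini}
Let uniformly bounded rewards $\gamma_j$ decrease to a function $\gamma$, and let $M$ be a martingale. Then
$$\lim_j\Gamma(\gamma_j)\le\E[M_T]+\E\Big[\sup_t\max\{\gamma(t,X^t)-M_t,\ \gamma(t,X^{t-})-M_{t-}\}\Big].$$
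\end{lemma}

\begin{proof}
Optional sampling gives this bound for $\Gamma(\gamma_j)$, with $\gamma_j$ in place of $\gamma$. The points $(t,X^t,M_t)$ and $(t,X^{t-},M_{t-})$, $t\le T$, form a compact set. On a compact set, the maxima of a decreasing sequence of continuous functions converge to the maximum of the limit. Dominated convergence concludes the proof.
\end{proof}

\begin{prop}\label{dom}
Suppose that $\Gamma_n(\gamma)\to\Gamma(\gamma)$ for every reward. Then $X^n\cvl X$. Moreover, let $K\subset[0,T]\times\D$ be a Borel set and $M$ a martingale such that a.s., for all $t$,
$$(t,X^t)\in K\Rightarrow M_t\ge0,\qquad(t,X^{t-})\in K\Rightarrow M_{t-}\ge0.$$
Then every limit point satisfies $\zeta(M_T)\ge0$ a.s.\ on $\{(R,W)\in K\}$.
\end{prop}

\begin{proof}
First let $K$ be a compact subset of $[0,T)\times\D$. Take $f\in C_b(\D)$ with $|f|\le c$, and define
$$\psi_j=1\wedge(j\operatorname{dist}(\cdot,K)-1)^+,\qquad\gamma_j(t,w)=\max\{f(w)-j(T-t),\ -c\,\psi_j(t,w)\}.$$
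These rewards decrease to the function equal to $0$ on $K$, to $f$ at $t=T$, and to $-c$ elsewhere. Apply Lemma \ref{dini} to the martingale $Z(f)$. Since $T\in G$, the supremum in that lemma is at most $\sup_t|Z_t(f)-M_t|$. Hence
\begin{equation}\label{up}
\lim_j\Gamma(\gamma_j)\le\E[f(X)]+2\|f(X)-M_T\|_2.
\end{equation}

For $\lambda>0$, let $\sigma^n$ be the infimum of the times $t$ at which $\operatorname{dist}((t,(X^n)^t),K)<1/j$ and $Z^n_t(f)<-\lambda$. Stopping at $\sigma^n\wedge T$ earns at least $0\ge Z^n_{\sigma^n}(f)+\lambda$ if $\sigma^n\le T$, and at least $f(X^n)$ otherwise. Therefore
\begin{equation}\label{down}
\Gamma_n(\gamma_j)\ge\E[f(X^n)]+\lambda\P[\sigma^n\le T].
\end{equation}

With $K=\emptyset$, $\psi_j=1$ and $M_T=f$, inequalities (\ref{up}) and (\ref{down}) give $\limsup\E[f(X^n)]\le\E[f(X)]$ for every $f$. Thus $X^n\cvl X$. Returning to our compact set $K$, they now give
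$$\lambda\,\P[(R,W)\in K,\ \zeta(f)<-\lambda]\le2\|f(X)-M_T\|_2.$$
Let $f\to M_T$ in $L^2$ and then $\lambda\to0$. This proves the assertion for such $K$, and by inner regularity for all Borel $K\subset[0,T)\times\D$. On $\{R=T\}$, Lemma \ref{lp}(a),(b) gives $W=X$ and $\zeta=\delta_X$, so the assertion holds there too.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that all values converge. Let $t\in G$ and $f\in C_b(\D)$, and write $Z_t(f)=m(X^t)$ a.s., with $m$ Borel. Consider a limit point $(X,t,X^t,\zeta)$ of $(X^n,t,(X^n)^t,Z^n_t)$. For each rational $q$, apply Proposition \ref{dom} to $K=\{t\}\times\{m\ge q\}$ and $M=Z(f)-q$. We obtain $\zeta(f)\ge Z_t(f)$. The same holds for $-f$, so $\zeta=Z_t$. This proves (F).

Next, Proposition \ref{dom} with $K=[0,T]\times\{w:S(w)=\infty\}$ gives (P). Condition (J) follows from Proposition \ref{equiv}.
\end{proof}

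\subsection{Proof of the converse for state rewards}\label{conv2}

In this subsection we assume only that the values of all state rewards converge. A bounded upper semicontinuous function $\gamma$ on $[0,T]\times\R^d$ is a decreasing limit of state rewards. So Lemma \ref{dini} shows that
\begin{equation}\label{semi}
\limsup\Gamma_n(\gamma)\le\E[M_T]
\end{equation}
for every martingale $M$ with $\gamma(t,X_t)\le M_t$ and $\gamma(t,X_{t-})\le M_{t-}$ for all $t$.

\subsubsection{Hitting probabilities}

\begin{lemma}\label{hit}
The finite-dimensional laws of $X^n$ converge to those of $X$ along $G$. If moreover $X^n\cvl X$, then {\rm(F)} holds.
\end{lemma}

\begin{proof}
Take $s<t_1<\dots<t_m$ in $G$, open sets $O_i\subset\R^d$, and $q\in[0,1]$. Put $A=\{y:y_{t_i}\notin O_i\text{ for some }i\}$. Let $\gamma$ be equal to $q$ on $\{s\}\times\R^d$, to $1$ on each $\{t_i\}\times O_i^c$, and to $0$ elsewhere.

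At time $s$ one can either stop, or wait for the first $t_i$ with $X^n_{t_i}\notin O_i$. Hence $\Gamma_n(\gamma)\ge\E[q\vee Z^n_s(A)]$. The martingale with terminal value $1_A+(q-Z_s(A))^+$ satisfies the hypotheses of (\ref{semi}), because $s$ and the $t_i$ are in $G$. Thus
\begin{equation}\label{call}
\limsup\E[q\vee Z^n_s(A)]\le\E[q\vee Z_s(A)].
\end{equation}
For $q=0$ this says $\liminf\P[X^n_{t_i}\in O_i\ \forall i]\ge\P[X_{t_i}\in O_i\ \forall i]$. Up to a null set of the limiting law, an open subset of $\R^{dm}$ is a countable disjoint union of open boxes. The first assertion follows.

Since $\int_0^1(q\vee p)\,dq=(1+p^2)/2$ for $p\in[0,1]$, integrating (\ref{call}) and using Fatou's lemma gives
$$\limsup\E[Z^n_s(A)^2]\le\E[Z_s(A)^2].$$
Suppose that $X^n\cvl X$, and let $(X,s,X^s,\zeta)$ be a stopping limit point with $R^n=s$. If $\P[X_{t_i}\in\partial O_i]=0$ for all $i$, then $A$ is a.s.\ a continuity set of $\zeta$, so $\E[\zeta(A)^2]\le\E[Z_s(A)^2]$. But $\E[\zeta(A)|X^s]=Z_s(A)$ by Lemma \ref{lp}(c). Hence $\zeta(A)=Z_s(A)$ a.s.

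Countably many of these sets $A^c$ form a $\pi$-system generating $\sigma(y_t,\,t>s)$. Both $\zeta$ and $Z_s$ are carried by $\{y:y^s=X^s\}$. Therefore $\zeta=Z_s$.
\end{proof}

\subsubsection{Stopping on short intervals}

Fix a continuous function $f:\R^d\to[-1,1]$, and write $f_t(y)=f(y_t)$. Let $\pi$ be a subdivision $0=t_0<\dots<t_m=T$ with $t_1,\dots,t_m\in G$. Put $\pi(t)=t_i$ for $t\in[t_{i-1},t_i)$, and $\pi(T)=T$. Define the right-continuous processes
$$V_t(f)=f(X_t)-Z_t(f_{\pi(t)}),\qquad V^n_t(f)=f(X^n_t)-Z^n_t(f_{\pi(t)}).$$
Fix $0<c<c'$ and put $\kappa=2/(c'-c)$. Let $B_i$ be the event that $V(f)>c$ somewhere on $[t_{i-1},t_i)$, and $B^n_i$ the event that $V^n(f)>c'$ somewhere on that interval.

\begin{lemma}\label{window}
For every $t_{i-1}$-cylinder function $h$,
$$\limsup\E[h(X^n)1_{B^n_i}]\le\kappa\,\E[h(X)1_{B_i}].$$
\end{lemma}

\begin{proof}
Write $[a,b]=[t_{i-1},t_i]$. Let $\gamma(t,x)=f(x)-c1_{\{t<b\}}$ for $t\in[a,b]$, and $\gamma=-1-c$ elsewhere. This function is upper semicontinuous. Let $U$ and $U^n$ be the Snell envelopes on $[a,b]$ of $Y_t=\gamma(t,X_t)$ and $Y^n_t=\gamma(t,X^n_t)$.

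Extend the martingale $M$ of $U$ to $[0,T]$ by $\E[M_b|\F_t]$. It is at least $-1$ everywhere and does not jump at $a$ or $b$. So (\ref{semi}) applies and gives $\limsup\E[U^n_a]\le\E[U_a]$. On the other hand, Lemmas \ref{lsc} and \ref{hit} give
$$\liminf\E[(1-h(X^n))U^n_a]\ge\E[(1-h(X))U_a].$$
Subtracting, and using Lemma \ref{hit} again, we find
$$\limsup\E[h(X^n)(U^n_a-f(X^n_b))]\le\E[h(X)(U_a-f(X_b))].$$
The right side equals $\sup_{a\le\tau\le b}\E[h(X)(Y_\tau-Z_\tau(f_b))]$, which is at most $2\E[h(X)1_{B_i}]$. The expectation on the left is at least $(c'-c)\E[h(X^n)1_{B^n_i}]$: stop when $V^n(f)$ first exceeds $c'$ in $[a,b)$, and at $b$ if it never does.
\end{proof}

The next lemma concerns $X$ alone. Put $\beta_t=f(X_{t-})-Z_{t-}(f_t)$. This is the predictable projection of $-\Delta f(X)$, so it vanishes if $X$ is quasi-left continuous.

\begin{lemma}\label{short}
Let $0\le c_0<c$, and consider a sequence of subdivisions with mesh tending to $0$. For each of them choose events $H_i\in\F_{t_{i-1}}$, and call the $i$-th interval selected when $H_i$ occurs. Suppose that, with probability tending to $1$, $\beta\le c_0$ on every selected $(t_{i-1},t_i]$. Then $\P[\bigcup_i(H_i\cap B_i)]\to0$.
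\end{lemma}

\begin{proof}
Let $\sigma$ be the infimum of the times $t$ in a selected $[t_{i-1},t_i)$ at which $V_t(f)>c$, with $\sigma=T$ if there are none. Put $\nu=\pi(\sigma)$ and $\Phi=f(X)$. The event in question is $\{\sigma<T\}$, and
$$c\,\P[\sigma<T]\le\E[\Phi_\sigma-\Phi_\nu].$$
Cover the jumps of $X$ by stopping times $\theta_k$ with disjoint graphs, each either predictable or totally inaccessible. For fixed $l$, as the mesh tends to $0$, we have pathwise
$$\limsup\Big|\Phi_\nu-\Phi_\sigma-\sum_{k\le l}\Delta\Phi_{\theta_k}1_{\{\sigma<\theta_k\le\nu\}}\Big|\le\sup_{k>l}|\Delta\Phi_{\theta_k}|.$$
If $\theta_k$ is totally inaccessible, its compensator is continuous, so $\P[\sigma<\theta_k\le\nu]\to0$. If $\theta_k$ is predictable, then $\{\sigma<\theta_k\le\nu\}\in\F_{\theta_k-}$, and we may replace $-\Delta\Phi_{\theta_k}$ by $\beta_{\theta_k}$ under the expectation.

With probability tending to $1$, the interval $(\sigma,\nu]$ contains at most one of $\theta_1,\dots,\theta_l$, and $\beta\le c_0$ on it. Hence
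$$(c-c_0)\limsup\P[\sigma<T]\le\E\big[\sup_{k>l}|\Delta\Phi_{\theta_k}|\big],$$
and the right side tends to $0$ as $l\to\infty$.
\end{proof}

\subsubsection{Proof of Theorems \ref{qlc} and \ref{state}}

\begin{proof}[End of the proof of Theorem \ref{qlc}]
Only (i)$\Rightarrow$(iii) remains. For $t_{i-1}$-cylinder functions $h_i$, we have
$$\P\Big[\bigcup_iB^n_i\Big]\le\sum_i\E[h_i(X^n)1_{B^n_i}]+\E[1-\min_ih_i(X^n)].$$
Take $h_1=1$ and let $n\to\infty$, using Lemmas \ref{hit} and \ref{window}. Then let $h_i$ tend in $L^1$ to the indicator of $\bigcap_{j<i}B_j^c$. We obtain
$$\limsup_n\P\Big[\bigcup_iB^n_i\Big]\le(1+\kappa)\,\P\Big[\bigcup_iB_i\Big].$$
As $\beta=0$, the right side tends to $0$ with the mesh $|\pi|$, by Lemma \ref{short}. Since $c'>0$ is arbitrary and $f$ may be replaced by $-f$,
\begin{equation}\label{small}
\lim_{|\pi|\to0}\limsup_n\E\big[\sup_t|V^n_t(f)|\big]=0.
\end{equation}

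For every $\F^n$-stopping time $\sigma\le T$,
$$\E\big[(f(X^n_{\pi(\sigma)})-f(X^n_\sigma))^2\big]=\E\big[2f(X^n_\sigma)V^n_\sigma(f)-V^n_\sigma(f^2)\big].$$
Let $\sigma\le\nu\le\sigma+\delta$, with $\delta$ smaller than every step of $\pi$. Then $\pi(\nu)$ is $\pi(\sigma)$ or $\pi(\pi(\sigma))$. Applying the last identity at the stopping times $\sigma$, $\pi(\sigma)$ and $\nu$, we get
$$\E\big[(f(X^n_\nu)-f(X^n_\sigma))^2\big]\le9\,\E\big[2\sup_t|V^n_t(f)|+\sup_t|V^n_t(f^2)|\big].$$
By (\ref{small}), the processes $f(X^n)$ satisfy Aldous' criterion.

The state reward $1\wedge(|x|-r)^+$ shows that
$$\limsup\P[\sup_t|X^n_t|>r+1]\le\P[\sup_t|X_t|>r],$$
so $\sup_t|X^n_t|$ is tight. Taking for $f$ the hyperbolic tangent of each coordinate, we deduce (A). By \citet[Theorem 1]{Al78}, these two properties make $(X^n)$ tight in $\D$. Lemma \ref{hit} now gives first $X^n\cvl X$, and then (F).
\end{proof}

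\begin{proof}[Proof of Theorem \ref{state}]
Condition (F) is given by Lemma \ref{hit}. Let $(X,R,W,\zeta)$ be any limit point. We first show that
\begin{equation}\label{onestep}
f(W_T)-\zeta(f_R)\le\beta_R^+\quad\text{a.s.\ on }\{0<R<T\}.
\end{equation}
Fix $0<c_0<c<c'$, and use subdivisions whose interior points are not atoms of $R$. Put
$$B^\infty_i=\{t_{i-1}<R<t_i,\ f(W_T)-\zeta(f_{t_i})>c'\}.$$
Since $f_{t_i}$ is a.s.\ $\zeta$-a.e.\ continuous, Lemma \ref{window} and the portmanteau theorem give $\E[h1_{B^\infty_i}]\le\kappa\E[h1_{B_i}]$. For $i\ge2$ this extends by density to all $[0,1]$-valued $\F_{t_{i-1}}$-measurable $h$. Given $H_i\in\F_{t_{i-1}}$ with $H_1=\emptyset$, take for $h$ the indicator of $H_i\setminus\bigcup_{j<i}(H_j\cap B_j)$ and sum over $i$. This yields
\begin{equation}\label{sel}
\P\Big[\bigcup_i(H_i\cap B^\infty_i)\Big]\le(1+\kappa)\,\P\Big[\bigcup_i(H_i\cap B_i)\Big].
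\end{equation}

We have $\beta\le c_0/2+2\Delta C$, where $C$ compensates the number of jumps of $f(X)$ of absolute size larger than $c_0/2$. So the predictable set $\{\beta>c_0\}$ is a.s.\ finite, and its successive points $\rho_j\in(0,T]\cup\{\infty\}$ are predictable times. Given $\eps>0$, announcing sequences provide stopping times $\rho_j'<\rho_j$ with $\P[\rho'_j\le R<\rho_j]\le\eps2^{-j}$. For $i\ge2$ let
$$H_i=\Big\{t_{i-1}\notin\bigcup_j[\rho'_j,\rho_j)\Big\}.$$
Pathwise, for small mesh, no selected $(t_{i-1},t_i]$ contains a $\rho_j$. By Lemma \ref{short}, both sides of (\ref{sel}) tend to $0$.

Now consider the event $\{0<R<T,\ \beta_R\le c_0,\ f(W_T)-\zeta(f_R)>c'\}$. On it, unless $R\in\bigcup_j[\rho'_j,\rho_j)$, the event $H_i\cap B^\infty_i$ occurs for the interval containing $R$ as soon as the mesh is small enough. So it has probability at most $\eps$. As $\eps$ and $c_0<c'$ are arbitrary, (\ref{onestep}) follows.

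On $\{W\ne X^R\}$, put $w=X_{R-}=W_T$. Then (\ref{onestep}) reads
$$\zeta(f_R)\ge\min\{f(w),Z_{R-}(f_R)\}.$$
By separability and homogeneity, this holds a.s.\ for all $f\in C_0(\R^d)$ at once. Let $\mu$ be the law of $y_R$ under $Z_{R-}$. By the Hahn--Banach theorem, the law of $y_R$ under $\zeta$ is $\ell\mu+(1-\ell)\delta_w$ for some $\ell\in[0,1]$. Both $\zeta$ and $Z_{R-}$ are carried by $\{y:y^{R-}=W\}$, so $\zeta(J_R)=\ell Z_{R-}(J_R)$.

Finally assume (\ref{markov}). Lemma \ref{lp}(d) and (\ref{proj}), applied to countably many martingales $Z(g)$, give
$$\zeta=\int z(R,y^R)\,\zeta(dy),\qquad Z_{R-}=\int z(R,y^R)\,Z_{R-}(dy).$$
In these integrals, $y^R$ is determined by $W$ and $y_R$. Therefore $\zeta=\ell Z_{R-}+(1-\ell)z(R,W)\ge\ell Z_{R-}$, and $\zeta$ is admissible. This proves (J$^*$), hence (J).
\end{proof}

\section{Limits of optimal stopping times}\label{times}

Fix a reward $\gamma$, let $Y_t=\gamma(t,X^t)$, and let $M$ be the martingale of the Snell envelope of $Y$. A stopping time $\tau$ is optimal exactly when $Y_\tau=M_\tau$. With predictable jumps there may be no such time, so we introduce the contact set
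$$\mathcal K=\{t\in[0,T]:Y_t=M_t\text{ or }Y_{t-}=M_{t-}\}.$$
\citet{CT} proved that a limit of optimal times is optimal when the $X^n$ have independent increments, $X$ is quasi-left continuous, and the limit is a function of $X$. The next result needs none of these hypotheses in its first part, and only quasi-left continuity in its second. The second part uses the randomization of \citet{BC}, as did \citet{CT}.

\begin{theo}
Assume {\rm(F)} and {\rm(J)}. Let $\tau^n$ be $\F^n$-stopping times with expected gain $\Gamma_n(\gamma)-o(1)$, and let $(X,\tau)$ be a subsequential limit in law of $(X^n,\tau^n)$.
\begin{itemize}
\item[(a)] We have $\tau\in\mathcal K$ a.s.
\item[(b)] If $X$ is quasi-left continuous, the law of $(X,\tau)$ is a mixture of laws of pairs $(X,\tau_v)$ in which $\tau_v$ is an optimal $\F$-stopping time.
\end{itemize}
In particular, $(X^n,\tau^n)\cvl(X,\tau^*)$ if $\mathcal K=\{\tau^*\}$ a.s., or if $X$ is quasi-left continuous and $\tau^*$ is its only optimal stopping time.
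\end{theo}

\begin{proof}
Complete $(X,\tau)$ to a stopping limit point $(X,\tau,W,\zeta)$, and keep the notation of the proof of Proposition \ref{usc}. By Theorem \ref{main}, $\E[\gamma(\tau,W)]=\Gamma(\gamma)$, so (\ref{key}) is an equality.

(a) On $\{\P[B|\HH]=0\}$, this equality gives $M_\tau(y)=Y_\tau(y)$ for $\zeta$-a.e.\ $y$, hence $M_\tau=Y_\tau$ a.s. On $B$ we have $\zeta(J_\tau)\ge\P[B|\HH]>0$, so $\ell>0$, and (\ref{split}) gives $M_{\tau-}=Y_{\tau-}$. By (\ref{past}), the event $\{\tau>0,\ M_{\tau-}=Y_{\tau-}\}$ belongs to $\HH$ up to a null set. So it contains $\{\P[B|\HH]>0\}$ a.s.

(b) Here (A) holds by Theorem \ref{qlc}, so $W=X^\tau$ and $\E[Y_\tau]=\Gamma(\gamma)$. For any martingale $N$, Lemma \ref{lp}(c),(d), applied to $N$ and to $N_{\cdot\wedge t}$, gives $\E[N_T1_{\{\tau\le t\}}]=\E[N_t1_{\{\tau\le t\}}]$. Thus the distribution function $t\mapsto\P[\tau\le t|X]$ is $\F$-adapted. Its quantiles $\tau_v$, $0<v<1$, are stopping times, and the law of $(X,\tau)$ is the average of the laws of the $(X,\tau_v)$. As $\int_0^1\E[Y_{\tau_v}]\,dv=\Gamma(\gamma)$, almost every $\tau_v$ is optimal.
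\end{proof}

\section{Applications and examples}\label{appl}

\subsection{Extended convergence}

Extended convergence means that $(X^n,Z^n)\cvl(X,Z)$ for the Skorokhod topology on paths with values in the product space. The following is the theorem of \citet{Al81} without its hypothesis of quasi-left continuity.

\begin{cor}\label{ext}
Extended convergence implies $\Gamma_n(\gamma)\to\Gamma(\gamma)$ for every reward.
\end{cor}

\begin{proof}
Condition (F) holds on $G$. In a Skorokhod representation, the same time changes serve for both coordinates. On $\{S(X)\le T\}$ they eventually match $S(X^n)$ with $S(X)$, so $Z^n_{S(X^n)-}\to Z_{S(X)-}$. Thus (J) holds with $\ell=1$.
\end{proof}

\subsection{Processes with independent increments}

Extended convergence of such processes is studied in \citet{Me}. Our conditions can be checked directly, with fixed times of discontinuity allowed.

\begin{cor}\label{pii}
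Suppose that $X^n-(X^n)^t$ is independent of $\F^n_t$ for all $n$ and $t$. Then the values of all rewards converge if and only if $X^n\cvl X$.
\end{cor}

\begin{proof}
Necessity is part of Proposition \ref{dom}. Let $X^n\cvl X$; then $X$ has independent increments too. The measure $Z^n_t$ is the law of $w+X^n-(X^n)^t$, evaluated at $w=(X^n)^t$. The same holds with $t-$ in place of $t$, and for $Z$. Addition in $\D$ is continuous at pairs with no common jump, so (F) holds on $G$.

For (J), Skorokhod's representation and (D2) reduce us to the following situation: $s_n\to s$ and $w_n\to w$ are deterministic, $w=w^{s-}$, and $\zeta$ is the limit of the laws of $w_n+X^n-(X^n)^{s_n-}$. Along a subsequence,
$$\big(X^n,\ (X^n)^{s_n-},\ X^n-(X^n)^{s_n-}\big)\cvl(X,W,X-W),\qquad W\in\{X^s,X^{s-}\}.$$
The processes $W$ and $X-W$ are independent and never both jump at $s$. So one of them a.s.\ does not jump at $s$, and either $W=X^{s-}$ a.s.\ or $W=X^s$ a.s. Now $\zeta$ is the law of $w+X-W$. In the first case it is $Z_{s-}$ for the past $w$, and in the second $\zeta(J_s)=0$. In both cases it is admissible.
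\end{proof}

\subsection{Three examples}

We take $T=2$, $n\ge2$ and natural filtrations, and put $e=1_{[1,2]}$.

\begin{ex}[The case $0<\ell<1$ occurs]
Let $\chi$ be uniform on $\{0,1\}$, and let $\vartheta$ be independent and uniform on $[0,1]$. Put $X=\chi e$ and $X^n=\chi1_{[1+\vartheta/n,2]}$. Condition (F) holds at every $t\ne1$. Just before the jump of $X^n$, the conditional law tends to
$$\zeta=p\delta_e+(1-p)\delta_0,\qquad p=\frac{1-\vartheta}{2-\vartheta}\le\frac12.$$
Since $Z_{1-}=(\delta_e+\delta_0)/2$, this is admissible with $\ell=2p$. So all values converge.

Yet (A) fails, and $\F^n\not\subset\F$. Extended convergence fails because $\zeta\ne Z_{1-}$. Weak convergence of filtrations fails because, on $\{\chi=0\}$, the martingale $\E[\chi|\F^n_\cdot]$ is continuous while $\E[\chi|\F_\cdot]$ jumps.
\end{ex}

\begin{ex}[(F) does not imply (J)]
This is a variant of \citet[Example D.1]{BBPSZ}. Keep $X=\chi e$, and let $X^n=X+n^{-1}\chi1_{[1-1/n,2]}$. Then (F) holds, but $\zeta=\delta_e$ is not admissible. For a state reward with $\gamma(t,0)=(t-1)^+$ and $\gamma(t,1)=-1$, we have $\Gamma(\gamma)=0$ and $\Gamma_n(\gamma)\to1/2$.
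\end{ex}

\begin{ex}[State rewards do not always force (J)]\label{ex3}
Let $\phi=0$ on $[0,1]$ and $\phi(t)=(t-1)\sin(1/(t-1))$ on $(1,2]$. Put $x_0=e$, $x_1=|\phi|$, $x_2=-|\phi|$ and $x_3=\phi$. Let $X=x_I$, with $I$ uniform on $\{0,1,2,3\}$. Then $\F_t$ is trivial for $t<1$, and $I$ is $\F_1$-measurable.

Obtain $X^n$ from $X$ by two changes. If $I=3$, add $n^{-1}1_{[1-1/n,2]}$. If $I=0$, move the jump to time $1-1/n$ with probability $1/2$. Then $X^n\to X$ a.s. When $X^n$ makes its unit jump at time $1$, the conditional law just before is $\frac15\delta_{x_0}+\frac25\delta_{x_1}+\frac25\delta_{x_2}$. It charges $J_1$ but not $x_3$, so (J) fails.

Now let $\gamma$ be a state reward, normalized by $\gamma(1,0)=0$. Put $m=\max_{t\le1}\gamma(t,0)\ge0$ and $v_i=\max_{t\ge1}\gamma(t,x_i(t))$. Then $v_1,v_2\ge0$. The graph of $x_3$ lies in the union of the graphs of $x_1$ and $x_2$, so $v_3\le v_1+v_2$. Put $\alpha=v_0/2+v_3$ and $\alpha'=v_0/2+v_1+v_2\ge\alpha$. Backward induction gives
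$$\Gamma(\gamma)=m\vee\frac{\alpha+\alpha'}4,\qquad\Gamma_n(\gamma)\to m\vee\frac{\alpha+(\alpha')^+}4.$$
These numbers agree if $\alpha'\ge0$, and both equal $m$ otherwise. So the values of all state rewards converge, although by Theorem \ref{main} those of some path-dependent reward do not. For a general limit, state rewards cannot replace path-dependent rewards in Theorem \ref{main}.
\end{ex}

\end{document}
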